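# THE EXACT TRADE-OFF BETWEEN EXPECTED REGRET AND REGRET TAILS IN STOCHASTIC BANDITS

Claude

*Autonomous unpublished manuscript*

Bandit policies with the smallest expected regret are known to have heavy regret tails. The exact cost of lighter tails has been found only for special requirements in models with unrelated arms. In this paper we allow a tail exponent to be prescribed separately at every instance, and we determine the smallest expected regret compatible with the prescription. It is the value of a weighted Graves–Lai program, and a single policy attains it at all instances simultaneously. The result covers polynomial through Weibull tails, exponential-family and arbitrary bounded rewards, tied optimal arms, and linear, Lipschitz, unimodal and other structures. The policy is built from an intersection-union test with instance-dependent thresholds, a device used by Mei for change-point detection. For unrelated normal arms with unit variance and gaps $\Delta_j$, a regret tail $\exp(-x^\alpha)$ costs expected regret asymptotic to $\frac12\alpha^\alpha(2-\alpha)^{2-\alpha}T^\alpha\sum_j\Delta_j^{\alpha-1}$.

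**1. Introduction.** Consider an experimenter who repeatedly pulls one of $K$ arms, where arm $j$ returns independent rewards with an unknown law $\theta_j$. We call $\theta=(\theta_1,\dots,\theta_K)$ an instance. The gap of an arm is the amount by which its mean falls short of the largest mean, and the regret $R_T$ is the sum of the gaps of the first $T$ pulls. The classical aim is to make $\mathbf E R_T$ small. Its smallest coefficient of $\log T$ was found by Lai and Robbins [11] and Burnetas and Katehakis [3] for unrelated arms, and by Graves and Lai [9] for structured models. See [5, 12, 20] for later policies.

An experiment is usually run only once, so the upper tail of $R_T$ also matters. Audibert, Munos and Szepesvári [1] and Salomon and Audibert [18] showed that this tail can be heavy. Fan and Glynn [7] proved that a heavy tail is forced by asymptotic optimality: for normal rewards, $\mathbf P(R_T\ge x)$ must decay like $1/x$. They also showed that increasing the exploration of an upper confidence bound policy lightens the tail, and they obtained a sharp trade-off for such uniform improvements. Panda and Agrawal [17] extended the tail analysis of optimal policies to nonparametric reward classes. Simchi-Levi, Zheng and Zhu [19] found the optimal orders of growth when the expected regret may be a power of $T$. Recently Gupta, Sethi and Agrawal [10] obtained the exact exponent of linear deviations when every suboptimal arm receives the same exploration budget.

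These results leave the general question open. Given a tail requirement that may vary with the instance, what is the least expected regret, and can one policy attain it everywhere? We know of no exact answer for general requirements, even with two arms, or for structured models. Three examples show why both generalizations are needed.

EXAMPLE 1.1 (Clinical trials). Giving most patients an inferior treatment does little harm if the treatments are nearly equivalent, and great harm otherwise. The tail exponent should grow with the gap.

EXAMPLE 1.2 (A guarantee in units of loss). An operator wants $\mathbf P(R_T\ge x)$ to decay like $\exp(-\sqrt x)$ at every instance. A loss of $x$ takes $x/\Delta$ pulls of an arm with gap $\Delta$, so the implied requirement on pulls depends on the unknown gap.

EXAMPLE 1.3 (Related arms). If the means are linear in known features, then evidence about one arm can be collected from others. The tail requirement determines which arms to explore, as well as how much.

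Our starting point is Mei's work [16] on change-point detection with an unknown pre-change distribution. He fixed one of two competing criteria and optimized the other at every parameter value. To do so he used an intersection-union test [2] in which each null distribution has its own threshold, and he described the unimprovable choices by "optimizer pairs." We use the same idea to decide when an arm may be exploited. Every instance in which that arm is inferior must first be rejected, each at the level that its own tail requirement dictates. Parameter-dependent error exponents also appear in Levitan and Merhav [13], and the plan of estimating first and verifying afterward goes back to Chernoff [4].

Section 2 constructs the test and turns it into a policy. Section 3 proves a matching lower bound and describes the resulting trade-off. Section 4 gives explicit formulas for normal rewards, and Section 5 proves the properties of the test. We first fix the model.

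Write $\mu(P)$ for the mean of a law $P$ and $I(P,Q)$ for the Kullback–Leibler information.

ASSUMPTION A1. The class $\mathcal P$ of reward laws is one of the following.

(E) A nondegenerate one-parameter natural exponential family with open natural parameter space. Its means form an open interval $J$, and $d(P,Q)=|\mu(P)-\mu(Q)|$.

(B) All laws on $[0,1]$ with mean in $J=(0,1)$. Here $d$ is the Wasserstein distance, that is, the $L^1$ distance between distribution functions.

ASSUMPTION A2. The set of instances is $\Theta=\{\theta\in\mathcal P^K:\mu(\theta)\in\mathcal M\}$, where $\mu(\theta)$ is the vector of means. The set $\mathcal M\subset J^K$ is a finite union of sets $\mathcal M_i$, each open in some affine subspace $E_i$ of $\mathbb R^K$.

Assumption A2 holds for every open set and for every subset of $J^K$ described by finitely many linear equations and inequalities. It thus includes unrelated arms ($\mathcal M=J^K$) and linear, sparse linear, Lipschitz and unimodal models. We put $d(\theta,\lambda)=\max_jd(\theta_j,\lambda_j)$ and use the maximum norm on $\mathbb R^K$.

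Let $\mu^*(\theta)$ be the largest mean, $\Delta_j(\theta)$ the gap of arm $j$, and $O(\theta)$ the set of optimal arms. Policies may be randomized and do not know the horizon. Let $N_j(T)$ count the pulls of arm $j$ up to time $T$, and let $N^{(y)}(T)$ count the pulls of arms whose gap equals $y$.

Tails are measured at a *speed* $f$. This is a nondecreasing function with $f(ut)/f(t)\to u^\alpha$ as $t\to\infty$, for all $u>0$ and some $\alpha\in[0,1)$. We assume that either $f=\log$ or $f(t)/\log t\to\infty$. The *tail exponent* of a sequence $Z=(Z_T)$ at the instance $\lambda$ is

$$e_\lambda(Z)=\inf_{\gamma>0}\ \liminf_{T\to\infty}\ \inf_{x\ge f(T)^{1+\gamma}}\frac{-\log\mathbf P_\lambda(Z_T\ge x)}{f(x)}.\tag{1.1}$$

Thus $f=\log$ describes tails $x^{-b}$, and $f(t)=t^\alpha$ describes tails $\exp(-bx^\alpha)$.

DEFINITION 1.1. A *profile* is a lower semicontinuous function $p:\Theta\times(0,\infty)\to(0,\infty]$, with $p\ge1$ if $f=\log$. A policy *meets* $p$ if $e_\lambda(N^{(y)})\ge p(\lambda,y)$ for all $\lambda\in\Theta$ and $y>0$.

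The instances that can be confused with $\theta$ are

$$\Lambda(\theta)=\{\lambda\in\Theta:\lambda_o=\theta_o\text{ for all }o\in O(\theta),\ \mu^*(\lambda)>\mu^*(\theta)\}.$$

Define

$$C_p(\theta)=\inf\sum_{j\notin O(\theta)}c_j\Delta_j(\theta),\tag{1.2}$$

where the infimum is over positive numbers $c_j$ satisfying

$$\sum_{j\notin O(\theta)}c_jI(\theta_j,\lambda_j)\ge p\big(\lambda,\mu^*(\lambda)-\mu^*(\theta)\big)\qquad\text{for all }\lambda\in\Lambda(\theta).\tag{1.3}$$

If there are no such numbers, then $C_p(\theta)=\infty$. The choice $p\equiv1$ gives the Graves–Lai constant $C_1(\theta)$.

**2. A policy with prescribed tails.** Fix a speed $f$ and a profile $p$. We first design a short experiment that certifies a set of arms as optimal. The policy then repeats this experiment at increasing sizes.

2.1. *Certifying the optimal arms.* The estimate $\hat P_n$ from $n$ rewards is the sample mean in case (E) and the empirical law in case (B). In case (E) we identify laws with their means. For every $P\in\mathcal P$ there is $\kappa_P>0$ such that, when sampling from $P$,

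$$\mathbf P\big(d(\hat P_n,P)>r\big)\le2\exp(-\kappa_Pnr^2),\qquad n\ge1,\ 0<r\le1.\tag{2.1}$$

This is Chernoff's bound in case (E) and follows from the Dvoretzky–Kiefer–Wolfowitz inequality [15] in case (B).

For $P,Q\in\mathcal P$ put

$$D_r(P,Q)=\inf\{I(P',Q):P'\in\mathcal P,\ d(P',P)\le r\}.$$

If $[\mu(P)-r,\mu(P)+r]\subset J$ and the sample comes from $Q$, then

$$\mathbf P\big(d(\hat P_n,P)\le r\big)\le\exp(-nD_r(P,Q)),\qquad n\ge1.\tag{2.2}$$

In case (E) this is again Chernoff's bound. In case (B) it is Csiszár's nonasymptotic Sanov bound [6, Theorem 1], applied to a weakly closed convex set of laws.

Choose compact intervals $J_k$ increasing to $J$, each interior to the next, and put $\mathcal P_k=\{P\in\mathcal P:\mu(P)\in J_k\}$. Let $\Theta_k$ consist of those $\lambda\in\mathcal P_k^K$ for which, for some $i$, the vector $\mu(\lambda)$ lies in $\mathcal M_i$ together with all points of $E_i$ within distance $1/k$ of it. Then $\Theta_k$ increases to $\Theta$. Define

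$$p_k(\lambda,y)=\inf_{\lambda'\in\Theta,\ y'>0}\big\{\min(p(\lambda',y'),k)+k\,d(\lambda,\lambda')+k|y-y'|\big\}.\tag{2.3}$$

By lower semicontinuity, $p_k$ increases pointwise to $p$. Our thresholds are

$$\tau_k=\max(p_k-1/k,\ b_0),$$

where $b_0=1$ if $f=\log$ and $b_0=0$ otherwise.

Section 5 specifies radii $r_k\to0$ and numbers $M_k\ge k$ that depend only on the model. Let $\mathcal N_k$ be a finite $(r_k/2)$-net of $\mathcal P_k$. For an integer $s$, let $k=k(s)$ be the largest integer such that $\max(M_i,1/r_i)\le\log s$ for all $i\le k$. Then $k(s)\to\infty$. The *experiment of size* $s$ returns the empty set if $k=0$. Otherwise it proceeds as follows.

*Step 1.* Pull every arm $\lceil\sqrt s\,\rceil$ times. Let $\xi_j$ be a point of $\mathcal N_k$ nearest to the estimate for arm $j$, and put $S=\{a:\Delta_a(\xi)\le2r_k\}$.

*Step 2.* Put $c_a=M_k$ for $a\in S$. Choose the remaining $c_j\in[1/k,k]$ to minimize $\sum_{j\notin S}c_j\Delta_j(\xi)$ subject to

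$$\sum_{j=1}^Kc_jD_{2r_k}(\xi_j,\lambda_j)\ge\tau_k(\lambda,\Delta_a(\lambda))\quad\text{for all }a\in S,\ \lambda\in\Theta_k\text{ with }\Delta_a(\lambda)\ge1/k.\tag{2.4}$$

The feasible set is compact. If it is empty, return the empty set.

*Step 3.* Pull each arm $j$ a further $\lceil c_js\rceil$ times. Return $S$ if, for every $j$, the estimate based on these new rewards is within $2r_k$ of $\xi_j$. Otherwise return the empty set.

Condition (2.4) is the intersection-union requirement: the event checked in Step 3 must reject each $\lambda$ at its own level. The experiment uses $O(s\log s)$ pulls on every sample path. Denote its output by $\hat S_s$, and the sum of the gaps of its pulls by $L_s$.

THEOREM 2.1. *Under Assumptions A1 and A2, the following hold for every $\theta\in\Theta$.*

(i) *Let $a\notin O(\theta)$. If $0<b<p(\theta,\Delta_a(\theta))$, or if $f=\log$ and $b=1$, then $\mathbf P_\theta(a\in\hat S_s)\le e^{-bs}$ for all large $s$.*

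(ii) *If arms $a$ and $a'$ have different means, then $-s^{-1}\log\mathbf P_\theta(a,a'\in\hat S_s)\to\infty$.*

(iii) *If $C_p(\theta)<\infty$, then $\mathbf P_\theta(\hat S_s\ne O(\theta))\le\exp(-s^{1/4})$ for all large $s$, and $\limsup_s\mathbf E_\theta L_s/s\le C_p(\theta)$.*

We postpone the proof to Section 5.

2.2. *Bandit policies.* Let $t_0=0$, and let $t_n$ be the least positive integer with $f(t_n)\ge n^2$. The policy $\pi_p$ runs in epochs $n=1,2,\dots$, each with three parts.

1. Run the experiment of size $2n+2$ on new rewards, and call its output $S_n$.
2. If the sets $S_m$ with $\sqrt n\le m\le n$ have a common element, let $a_n$ be the smallest one. Otherwise enlarge a separate *reserve* sample until it contains $\lceil n^2\log(n+1)\rceil$ rewards from each arm, and let $a_n$ have the largest reserve mean.
3. Pull arm $a_n$ exactly $t_n-t_{n-1}$ times. We call these *exploitation* pulls.

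THEOREM 2.2. *The policy $\pi_p$ meets $p$. Moreover, for every $\theta\in\Theta$,*

$$\limsup_{T\to\infty}\frac{\mathbf E_\theta R_T}{f(T)}\le C_p(\theta)\tag{2.5}$$

*and*

$$e_\theta(R)\ge\min_{a\notin O(\theta)}p(\theta,\Delta_a(\theta))\,\Delta_a(\theta)^{-\alpha}.\tag{2.6}$$

PROOF. Fix an instance $\theta$ with at least one suboptimal arm, and suppress it from the notation. The sets $S_n$ are independent. For $n\ge9$,

$$\sum_{\sqrt n\le m\le n}(2m+2)\ge n^2+2n-3\sqrt n\ge n^2+n.$$

Regard the reserve rewards as drawn in advance. By (2.1), for some $\kappa>0$ and all large $n$, the reserve of epoch $n$ ranks a suboptimal arm first with probability at most $\exp(-\kappa n^2\log n)$. Hence, for $a$ and $b$ as in Theorem 2.1(i) and all large $n$,

$$\mathbf P(a_n=a)\le2\exp(-b(n^2+n)).\tag{2.7}$$

Since $n^2>f(t_n-1)$, summing (2.7) gives, as $z\to\infty$,

$$\mathbf P(a_n=a\text{ for some }n\text{ with }t_n\ge z)\le\exp(-(b-o(1))f(z)).\tag{2.8}$$

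If epoch $n$ contributes a pull by time $T$, then $t_{n-1}<T$, so $n\le1+\sqrt{f(T)}$. Consequently, on every sample path,

$$\text{the experiments and the reserve use }O(f(T)\log f(T))\text{ of the first }T\text{ pulls}.\tag{2.9}$$

*Expected regret.* We may assume $C_p(\theta)<\infty$. By Theorem 2.1(iii), the experiments contribute at most

$$\sum_{n\le1+\sqrt{f(T)}}(C_p(\theta)+o(1))(2n+2)=(C_p(\theta)+o(1))f(T).$$

For large $n$, the reserve is used in epoch $n$ with probability at most $n\exp(-n^{1/8})$. Its expected total size is therefore finite.

The expected number of exploitation pulls of a suboptimal arm $a$ is at most $\sum_nt_n\mathbf P(a_n=a)$. If $f=\log$, then $t_n\le e^{n^2}+1$, and the series converges by (2.7) with $b=1$. Otherwise $\log t_n=o(n^2)$, and any admissible $b$ gives convergence. This proves (2.5).

*Tails of the counts.* Fix $\gamma>0$ and $0<\varepsilon<1/2$, and let $x\ge f(T)^{1+\gamma}$ with $T$ large. By (2.9), if $N^{(y)}(T)\ge x$, then at least $(1-\varepsilon)x$ exploitation pulls went to arms with gap $y$. Such an arm must then equal $a_n$ for some $n$ with $t_n\ge(1-\varepsilon)x$. Apply (2.8), and let $\varepsilon\downarrow0$ and $b\uparrow p(\theta,y)$. It follows that $\pi_p$ meets $p$.

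*Tail of the regret.* Here we must rule out large losses assembled from arms with different gaps. Let $n_0$ be the first epoch with $t_{n_0}>\varepsilon x/\max_j\Delta_j$. Exploitation before epoch $n_0$ costs at most $\varepsilon x$. Also, by regular variation, $n_0^2$ is at least a positive constant times $f(x)$. Consider three events:

(a) the reserve selects a suboptimal arm in some epoch $n\ge n_0$;

(b) $a_n$ is suboptimal for some $n>n_0^{3/2}$;

(c) two arms with different means both belong to every $S_m$ with $n_0/2\le m\le n_0$.

For every fixed $H$, each event has probability at most $e^{-Hf(x)}$ once $x$ is large. This follows from the reserve bound for (a), from (2.7) for (b), and from Theorem 2.1(ii) and independence for (c).

If $n_0\ge16$ and $n_0\le n\le n_0^{3/2}$, then $[\sqrt n,n]$ contains $[n_0/2,n_0]$. Outside the three events, therefore, all suboptimal arms exploited from epoch $n_0$ onward have the same gap. If in addition $R_T\ge x$, then by (2.9) these pulls cost at least $(1-2\varepsilon)x$. So some suboptimal arm $a$ equals $a_n$ for an $n$ with $t_n\ge(1-2\varepsilon)x/\Delta_a$. By (2.8), this has probability at most

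$$\exp\big(-(b-o(1))(1-2\varepsilon)^\alpha\Delta_a^{-\alpha}f(x)\big).$$

Sum over $a$, and let $\varepsilon\downarrow0$ and $b\uparrow p(\theta,\Delta_a)$, to obtain (2.6). □

**3. The exact trade-off.** Our main result is that $\pi_p$ cannot be improved at any instance. The proofs of the theorem and its corollaries appear in Section 3.1.

THEOREM 3.1. *Suppose Assumptions A1 and A2 hold, and let $p$ be a profile. Every policy that meets $p$ satisfies*

$$\liminf_{T\to\infty}\frac{\mathbf E_\theta R_T}{f(T)}\ge C_p(\theta)\qquad\text{for all }\theta\in\Theta.$$

*The policy $\pi_p$ meets $p$, and it satisfies $\mathbf E_\theta R_T/f(T)\to C_p(\theta)$ for all $\theta\in\Theta$.*

The first corollary identifies the attainable pairs of expected regret and regret tail.

COROLLARY 3.1. *Let $\beta:\Theta\to(0,\infty]$ be lower semicontinuous, with $\beta\ge1$ if $f=\log$, and let $C:\Theta\to[0,\infty]$ be arbitrary. There is a policy with*

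$$e_\theta(R)\ge\beta(\theta)\quad\text{and}\quad\limsup_{T\to\infty}\frac{\mathbf E_\theta R_T}{f(T)}\le C(\theta)\qquad\text{for all }\theta\in\Theta$$

*if and only if $C\ge C_p$ on $\Theta$, where $p(\lambda,y)=\beta(\lambda)y^\alpha$.*

COROLLARY 3.2. *Let $m>1$ and $0\le v\le m-1$. Among policies with $\mathbf E_\lambda R_T^m\le T^{v+o(1)}$ for all $\lambda\in\Theta$, the least value of $\liminf\mathbf E_\theta R_T/\log T$ is $(m-v)C_1(\theta)$. One policy attains it for all $\theta$.*

In particular, in every model that we consider, keeping the second moment of the regret subpolynomial costs exactly twice the Graves–Lai constant.

REMARK. Constant profiles with unrelated arms correspond to the uniform trade-off studied in [7], and $p\equiv1$ with $f=\log$ gives the classical theory. What is new is the solution for arbitrary profiles and for structured models. The lower bound is a standard change of measure. The work lies in attaining it at all instances at once, without assuming that (1.2) has a unique or continuous solution.

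REMARK. The restriction $p\ge1$ for $f=\log$ loses nothing. By Markov's inequality, every policy with subpolynomial expected regret already has exponent at least one at the linear scale, and the lower bound uses only that scale.

REMARK. The results are asymptotic at each fixed instance. We do not claim finite-time bounds, uniformity over $\Theta$ or computational efficiency. The linear speed $\alpha=1$ is not treated.

3.1. *Proof of main results.* All of the lower bounds come from one inequality.

LEMMA 3.1. *Let $\lambda\in\Lambda(\theta)$ have $I(\theta_j,\lambda_j)<\infty$ for all $j$, and put $g=\mu^*(\lambda)-\mu^*(\theta)$. Suppose that a policy satisfies*

$$\liminf_{T\to\infty}\frac{-\log\mathbf P_\lambda(N^{(g)}(T)\ge uT)}{f(T)}\ge bu^\alpha\qquad\text{for all }0<u<1.\tag{3.1}$$

*Suppose also that, along some sequence of horizons, $\mathbf E_\theta N_j(T)/f(T)\to c_j<\infty$ for all $j\notin O(\theta)$. Then*

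$$\sum_{j\notin O(\theta)}c_jI(\theta_j,\lambda_j)\ge b.$$

PROOF. Let $G$ be the event that at least $uT$ of the first $T$ pulls go to $O(\theta)$. Since $f(T)=o(T)$, Markov's inequality gives $\mathbf P_\theta(G)\to1$ along the sequence. Under $\lambda$ all arms in $O(\theta)$ have gap $g$, so $G$ implies $N^{(g)}(T)\ge uT$. The chain rule and the data-processing inequality, in the form used in [8], give

$$\sum_{j\notin O(\theta)}\mathbf E_\theta N_j(T)\,I(\theta_j,\lambda_j)\ge\mathbf P_\theta(G)\log\frac1{\mathbf P_\lambda(G)}-\log2.$$

Divide by $f(T)$, apply (3.1), and let $u\uparrow1$. □

PROOF OF THEOREM 3.1. Suppose the lower limit is finite. Choose a sequence of horizons that attains it and along which each $\mathbf E_\theta N_j(T)/f(T)$, $j\notin O(\theta)$, converges to some $c_j$.

Since $\alpha<1$, we have $uT\ge f(T)^{1+\gamma}$ for small $\gamma$ and large $T$. A policy that meets $p$ therefore satisfies (3.1) with $b=p(\lambda,g)$. By Lemma 3.1, for every $\varepsilon>0$ the numbers $c_j+\varepsilon$ satisfy (1.3); constraints containing an infinite information number hold trivially. Hence $\sum_jc_j\Delta_j(\theta)\ge C_p(\theta)$. The second assertion follows from this bound and Theorem 2.2. □

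PROOF OF COROLLARIES 3.1 AND 3.2. Since $R_T\ge gN^{(g)}(T)$, the condition $e_\lambda(R)\ge\beta(\lambda)$ implies (3.1) with $b=\beta(\lambda)g^\alpha$. The preceding proof then gives necessity in Corollary 3.1. Sufficiency follows from (2.5) and (2.6).

For Corollary 3.2 take $f=\log$. Markov's inequality gives (3.1) with $b=m-v$, and $C_p=(m-v)C_1$ for the constant profile $p\equiv m-v$. Conversely, with this profile, (2.6) yields

$$\mathbf E_\lambda R_T^m\le(\log T)^{2m}+\int_{(\log T)^2}^{T\max_j\Delta_j}mx^{m-1}x^{-(m-v)+o(1)}\,dx\le T^{v+o(1)}.\qquad\square$$

3.2. *Optimizer pairs.* For unrelated arms the program (1.2) can often be solved explicitly.

EXAMPLE 3.1. Let $\mathcal M=J^K$, and let $p(\lambda,y)=p(y)$ be finite and depend only on the gap. For $w\in J$ put $I_{\inf}(P,w)=\inf\{I(P,Q):Q\in\mathcal P,\ \mu(Q)=w\}$. Then

$$C_p(\theta)=\sum_{j\notin O(\theta)}\Delta_j(\theta)\sup_{y>0:\ \mu^*(\theta)+y\in J}\frac{p(y)}{I_{\inf}(\theta_j,\mu^*(\theta)+y)}.\tag{3.2}$$

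Indeed, alternatives that change only arm $j$ force $c_j$ to be at least the displayed supremum. These values suffice, because every $\lambda\in\Lambda(\theta)$ has an arm outside $O(\theta)$ with mean $\mu^*(\lambda)$.

EXAMPLE 3.2. Let $K=2$ and $\mathcal M=J^2$, and consider instances with a positive gap $\Delta$. Abbreviate $p(\lambda,\Delta(\lambda))$ to $p(\lambda)$. For $\lambda\in\Lambda(\theta)$, write $I(\theta,\lambda)$ for the information number of the one arm that changes. Then $C_p(\theta)=\Delta(\theta)/q(\theta)$, where

$$q(\theta)=\inf_{\lambda\in\Lambda(\theta)}\frac{I(\theta,\lambda)}{p(\lambda)}.$$

Suppose that $p$ and $q$ are finite and positive, and that the reverse relation also holds:

$$p(\lambda)=\inf_{\theta:\ \lambda\in\Lambda(\theta)}\frac{I(\theta,\lambda)}{q(\theta)}.$$

Then $(p,q)$ is an optimizer pair in the sense of Mei [16], with the infima restricted to confusable instances. In this case neither criterion can be improved without harming the other. Theorem 3.1 shows that no policy meeting $p$ has a smaller regret constant anywhere. Conversely, if a policy has regret constant at most $C_p$ everywhere, then Lemma 3.1 bounds its exponent $e_\lambda(N^{(\Delta(\lambda))})$ by $I(\theta,\lambda)/q(\theta)$ for every such $\theta$, and hence by $p(\lambda)$.

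**4. Normal distributions.** Let the rewards be normal with variance one, and let $p(\lambda,y)=p(y)$ be finite and nondecreasing. Define

$$\psi(\delta)=\sup_{y>0}\frac{2p(y)}{(\delta+y)^2}.$$

For unrelated arms, (3.2) becomes $C_p=\sum_{j\notin O}\Delta_j\psi(\Delta_j)$.

First take $f(t)=t^\alpha$ with $0<\alpha<1$, and require $e_\lambda(R)\ge1$ everywhere, as in Example 1.2. By Corollary 3.1 the relevant profile is $p(y)=y^\alpha$. The supremum defining $\psi$ is attained at $y=\alpha\delta/(2-\alpha)$, and the least expected regret is

$$\mathbf E_\theta R_T\sim\tfrac12\,\alpha^\alpha(2-\alpha)^{2-\alpha}\,T^\alpha\sum_{j\notin O}\Delta_j^{\alpha-1}.\tag{4.1}$$

For $\alpha=1/2$ the numerical factor is $3\sqrt3/8$. As $\alpha\downarrow0$, the coefficient of $T^\alpha$ tends to the Lai–Robbins constant $\sum_j2/\Delta_j$. For two arms, $p$ and $q=1/\psi$ are, up to normalization, one of the power-function optimizer pairs in Section 4 of [16].

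The dependence of the threshold on the instance is essential here. To obtain the same tail from a constant profile, even just for gaps up to $G$, one needs $p\equiv G^\alpha$. This costs $2G^\alpha T^\alpha/\Delta_j$ for arm $j$, which exceeds the corresponding term of (4.1) by a factor that is unbounded as $\Delta_j\to0$.

Next take $f=\log$ and $p(y)=(1+y/G)^2$, where $G>0$ is fixed. Then $\psi(\delta)=2/\min(\delta,G)^2$. Thus $\pi_p$ attains the Lai–Robbins bound exactly at every instance whose gaps are at most $G$. At every instance, its regret tail has exponent at least $(1+\Delta_{\min}/G)^2$, where $\Delta_{\min}$ is the smallest positive gap. So the $1/x$ tail of [7] can be avoided while keeping exact optimality on any bounded range of gaps. For two arms this is again an optimizer pair, since $\psi(\delta)(\delta+y)^2/2=p(y)$ at $\delta=G$.

Finally, let $\mathcal M$ be a linear subspace, as in Example 1.3. For $j\notin O=O(\theta)$ put

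$$\sigma_j^2(c)=\sup\Big\{u_j^2:u\in\mathcal M,\ u_o=0\text{ for }o\in O,\ \sum_{i\notin O}c_iu_i^2\le1\Big\}.$$

Because $p$ is nondecreasing, (1.3) says that $\frac12\sum_ic_iu_i^2\ge p(y)$ whenever $u\in\mathcal M$ vanishes on $O$ and $u_j=\Delta_j+y$ for some $j\notin O$ and $y>0$. The least value of the left-hand side under these conditions is $(\Delta_j+y)^2/(2\sigma_j^2(c))$. Therefore

$$C_p(\theta)=\inf\Big\{\sum_{j\notin O}c_j\Delta_j:\ \sigma_j^2(c)\le1/\psi(\Delta_j)\text{ for all }j\notin O\Big\}.$$

For $p\equiv1$ the constraints are $\sigma_j^2(c)\le\Delta_j^2/2$, as in [12]. For the tail $\exp(-x^\alpha)$ they become

$$\sigma_j^2(c)\le\frac{2\Delta_j^{2-\alpha}}{\alpha^\alpha(2-\alpha)^{2-\alpha}}.$$

**5. Proof of Theorem 2.1.** The constraint (2.4) involves instances that agree with the truth only approximately on the optimal arms, whereas (1.3) requires exact agreement. We bridge the difference by moving an approximate alternative to an exact one. The first lemma does this for a single arm. Its uniformity is what allows one choice of constants to serve every instance.

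LEMMA 5.1. *For every $k$ and $0<\eta<1$ there is $\sigma>0$ with the following property. If $P,Q\in\mathcal P_k$ and $|w-\mu(Q)|\le\sigma$, then there is $Q'\in\mathcal P$ with*

$$\mu(Q')=w,\qquad d(Q,Q')\le\eta,\qquad I(P,Q')\le D_\sigma(P,Q)+\eta.$$

PROOF. In case (E), let $Q'$ have mean $w$, and use the uniform continuity of $I$ on $J_{k+1}\times J_{k+1}$.

In case (B), put $H=3/\eta$. We first construct a law $Q''$ with

$$d(Q,Q'')\le H\sigma,\qquad I(P,Q'')\le D_\sigma(P,Q)+2\eta/3.\tag{5.1}$$

If $D_\sigma(P,Q)=\infty$, take $Q''=Q$. Otherwise choose $P'$ with $d(P',P)\le\sigma$ and $I(P',Q)\le D_\sigma(P,Q)+\eta/3$. Put $h=dP'/dQ$, and let $Q_1$ be the measure with density $\min(1,Hh)$ relative to $Q$. Then $Q_1\le Q$ and $Q_1\le HP'$.

An optimal coupling of $P'$ and $P$ gives a Markov kernel $V$ with $P'V=P$ and $\iint|u-v|\,P'(du)V(u,dv)\le\sigma$. Define

$$Q''=Q_1V+(Q-Q_1).$$

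Only $Q_1$ has been moved, so $d(Q,Q'')\le H\sigma$. Moreover $Q''\ge Q_1V$, and the data-processing inequality remains valid when its second argument is a finite measure. Hence

$$I(P,Q'')\le I(P',Q_1)=\int h\log\max(h,1/H)\,dQ\le I(P',Q)+1/H.$$

The last step uses $h\log(1/(Hh))\le1/H$. This proves (5.1).

Now $|w-\mu(Q'')|\le(H+1)\sigma$, and for small $\sigma$ the mean $\mu(Q'')$ is bounded away from $0$ and $1$. We can therefore reach mean $w$ by mixing $Q''$ with a point mass at $0$ or $1$. The required weight $\omega$ is $O(\sigma)$, uniformly in $P$ and $Q$. Call the mixture $Q'$. Then $d(Q'',Q')\le\omega$ and $I(P,Q')\le I(P,Q'')-\log(1-\omega)$. A sufficiently small $\sigma$ gives the lemma. □

We can now specify the constants of Section 2.1. For a set $O$ of arms, let $v_O$ denote the corresponding coordinates of a vector $v$, and let $(E_i)_O$ be the projection of $E_i$. A linear map has a linear right inverse on its range, and there are only finitely many pairs $(i,O)$. So there is $L\ge1$ such that

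$$v\in E_i,\ z\in(E_i)_O\quad\Longrightarrow\quad\text{some }w\in E_i\text{ has }w_O=z\text{ and }|w-v|\le L|z-v_O|.\tag{5.2}$$

Put $\eta_k=1/(4k^2)$. Take $\sigma_k\le\eta_k$ from Lemma 5.1 with $\eta=\eta_k$, small enough that the closed $\sigma_k$-neighborhood of $J_k$ lies in $J_{k+1}$. Set

$$\delta_k=\sigma_k/L,\qquad r_k=\delta_k/6,\qquad M_k=\max(k,k/\rho_k),$$

where

$$\rho_k=\inf\{I(P,Q):P,Q\in\mathcal P_{k+1},\ d(P,Q)\ge\delta_k/2\}.$$

We have $\rho_k>0$, by compactness in case (E) and by Pinsker's inequality in case (B).

LEMMA 5.2. *Fix $\theta\in\Theta$, positive numbers $c_j^\circ$ satisfying (1.3), and $\varepsilon>0$. For all large $k$ and all $\xi\in\mathcal N_k^K$ with $d(\xi,\theta)\le r_k$, the set $S$ of Step 1 equals $O(\theta)$, and $c_j=(1+\varepsilon)c_j^\circ$ is feasible in Step 2.*

PROOF. Write $O=O(\theta)$. The gaps of $\xi$ and $\theta$ differ by at most $2r_k$, so $S=O$ for large $k$. We may also assume that $\theta\in\mathcal P_k^K$, that $\sum_jc_j^\circ\le k$, and that $c_j\in[1/k,k]$ for $j\notin O$.

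Each $(E_i)_O$ is closed, and there are finitely many of them. For large $k$, therefore, any one that comes within $\delta_k$ of $\mu(\theta)_O$ contains that point.

Take $a\in O$ and $\lambda\in\Theta_k$ with $y=\Delta_a(\lambda)\ge1/k$. The triangle inequality gives

$$D_{2r_k}(\xi_j,\lambda_j)\ge D_{3r_k}(\theta_j,\lambda_j)\ge D_{\sigma_k}(\theta_j,\lambda_j).\tag{5.3}$$

Suppose first that $d(\lambda_o,\theta_o)>\delta_k$ for some $o\in O$. Since $3r_k=\delta_k/2$, we have $D_{3r_k}(\theta_o,\lambda_o)\ge\rho_k$. The left-hand side of (2.4) is then at least $M_k\rho_k\ge k\ge\tau_k(\lambda,y)$.

Suppose instead that $d(\lambda_o,\theta_o)\le\delta_k$ for all $o\in O$. Let $i$ be an index witnessing $\lambda\in\Theta_k$. By the observation above, $\mu(\theta)_O\in(E_i)_O$. So (5.2) gives $w\in E_i$ with

$$w_O=\mu(\theta)_O,\qquad|w-\mu(\lambda)|\le\sigma_k\le1/k.$$

By the definition of $\Theta_k$, we have $w\in\mathcal M$.

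Put $\lambda'_o=\theta_o$ for $o\in O$. For $j\notin O$, let $\lambda'_j$ be the law given by Lemma 5.1 for $P=\theta_j$, $Q=\lambda_j$ and mean $w_j$. Then $\lambda'\in\Theta$ and $d(\lambda,\lambda')\le\eta_k$. The gap $y'=\Delta_a(\lambda')$ satisfies $|y'-y|\le2\eta_k<1/k$, so it is positive. Thus $\lambda'\in\Lambda(\theta)$ and $y'=\mu^*(\lambda')-\mu^*(\theta)$.

Using (5.3) with Lemma 5.1, then (1.3), and then (2.3), we obtain

$$\begin{aligned}\sum_{j\notin O}c_j^\circ D_{2r_k}(\xi_j,\lambda_j)&\ge\sum_{j\notin O}c_j^\circ I(\theta_j,\lambda'_j)-k\eta_k\\&\ge p(\lambda',y')-k\eta_k\\&\ge p_k(\lambda,y)-4k\eta_k=p_k(\lambda,y)-1/k.\end{aligned}$$

The left-hand side is nonnegative, so (2.4) follows when $b_0=0$. When $b_0=1$ we have $p_k\ge1$, and (2.4) follows as soon as $(1+\varepsilon)(1-1/k)\ge1$. □

PROOF OF THEOREM 2.1. (i) For large $s$ we have $\theta\in\Theta_k$, $\Delta_a(\theta)\ge1/k$ and $\tau_k(\theta,\Delta_a(\theta))\ge b$. Condition on an outcome of Step 1 for which $a\in S$ and Step 2 is feasible. The samples in Step 3 are independent. By (2.2), and by (2.4) with $\lambda=\theta$, the set $S$ is returned with probability at most

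$$\exp\Big(-s\sum_jc_jD_{2r_k}(\xi_j,\theta_j)\Big)\le e^{-bs}.$$

(ii) If both arms are returned, their sample means in Step 3 differ by at most $6r_k$. For large $s$, one of these means must then be in error by at least a third of the difference between the true means. Each is based on at least $M_ks$ rewards. By (2.1) the probability is at most $4\exp(-\kappa M_ks)$ for some $\kappa>0$, and $M_k\to\infty$.

(iii) Fix $c^\circ$ and $\varepsilon$ as in Lemma 5.2, and let $s$ be large. Let $A$ be the event that all estimates in Step 1 are within $r_k/4$ of the true laws. On $A$, the net contains a point within $3r_k/4$ of each estimate, so $d(\xi,\theta)\le r_k$. By Lemma 5.2, $S=O(\theta)$ and Step 2 is feasible. Step 3 then returns $S$ provided that all its estimates are within $r_k$ of the true laws.

Since $k\le\log s$ and $1/r_k\le\log s$, (2.1) bounds the probability that either requirement fails by

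$$2K\exp\Big(-\frac{\kappa\sqrt s}{\log^2s}\Big)+2K\exp\Big(-\frac{\kappa s}{\log^3s}\Big)$$

for some $\kappa>0$. This is at most $\exp(-s^{1/4})$ for large $s$.

On $A$, the ratio $\Delta_j(\xi)/\Delta_j(\theta)$ tends uniformly to one for $j\notin O(\theta)$. Step 2 selects a minimizer, so on $A$,

$$L_s\le(1+o(1))(1+\varepsilon)\,s\sum_{j\notin O(\theta)}c_j^\circ\Delta_j(\theta)+O(\sqrt s).$$

The complement of $A$ contributes at most $O(s\log s)\exp(-s^{1/4})$ to $\mathbf E_\theta L_s$. Let $\varepsilon\downarrow0$ and take the infimum over $c^\circ$ to finish the proof. □
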